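\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof that the golden section\\ minimizes the Brjuno function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\sc Abstract}
\end{center}
\begin{quote}
{\footnotesize Balazard and Martin proved that the golden section is the unique
minimizer of the Brjuno function. We derive their theorem from the inequality
$\ln t\le t-1$ and one telescoping sum.}
\end{quote}

\begin{center}
{\sc Keywords}
\end{center}
\begin{quote}
{\footnotesize Brjuno function, continued fractions, error sums, golden section}
\end{quote}

Let $X$ be the set of irrational numbers in $(0,1)$, and let
$\alpha(x)=1/x-\lfloor 1/x\rfloor$ be the Gauss map of $X$ into itself. To a
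point $x\in X$ we attach two sequences of positive numbers,
\[
\alpha_0=x,\quad \alpha_{k+1}=\alpha(\alpha_k),
\qquad\qquad
\beta_{-1}=1,\quad \beta_k=\beta_{k-1}\alpha_k
\qquad (k\ge 0),
\]
leaving their dependence on $x$ implicit. The Brjuno function is
\[
\Phi(x)=\sum_{k\ge 0}\beta_{k-1}\ln(1/\alpha_k)\ \in\ (0,\infty],
\]
and $x$ is a \emph{Brjuno number} when $\Phi(x)$ is finite. For the role of
$\Phi$ in small divisor problems, see \cite{MMY,Yoccoz}.

\smallskip

The golden section $\theta=(\sqrt5-1)/2$ satisfies $\theta^2=1-\theta$, that is,
$1/\theta=1+\theta$. It is therefore fixed by $\alpha$, and with
$\ell=\ln(1/\theta)$ we have
\begin{equation}\label{value}
\Phi(\theta)=\ell\sum_{k\ge0}\theta^k=\ell\,(1+1/\theta).
\end{equation}
In answer to a question of Rivoal, Balazard and Martin \cite{BM} established the
following result.

\begin{theo}
If $x\in X$ and $x\ne\theta$, then $\Phi(x)>\Phi(\theta)$.
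\end{theo}

Their proof shows that $\Phi$ tends to infinity at every rational, and then
obtains a minimizer by compactness and semicontinuity. The functional equation of
$\Phi$ and the monotonicity of two auxiliary functions identify this minimizer.
Bakhtawar, Carminati and Marmi \cite{BCM1,BCM2} have adapted the scheme to
variants of $\Phi$, and I know of no earlier proof along other lines.

The proof below is a direct estimate. It needs no existence statement, continuity
argument, case distinction or numerical evaluation. Replacing the logarithm by a
tangent line, as in the usual proof of Gibbs' inequality, reduces the theorem to
an upper bound for
\[
S=\sum_{k\ge0}\beta_k .
\]
This is the error sum $\sum_{k\ge 0}|q_kx-p_k|$ of the convergents $p_k/q_k$ of
$x$. The bound we need is due to Elsner \cite{Elsner} (see also \cite{ES}); we
prove it in full.

\begin{prop}\label{sum}
For every $x\in X$, we have $S\le 1/\theta$.
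\end{prop}

\begin{proof}
Multiplying $1/\alpha_k\ge 1+\alpha_{k+1}$ by $\beta_k$ gives
\[
\beta_{k-1}\ge\beta_k+\beta_{k+1}\qquad(k\ge0).
\]
The weights $w_k=1-(-\theta)^k$, $k\ge 0$, are nonnegative, and
$w_k+w_{k+1}=1+w_{k+2}$ because $1-\theta=\theta^2$. Hence the nonnegative
numbers $T_k=w_{k+1}\beta_{k-1}+w_k\beta_k$ satisfy
\[
T_k\ \ge\ (w_k+w_{k+1})\beta_k+w_{k+1}\beta_{k+1}\ =\ \beta_k+T_{k+1}.
\]
It follows that $\beta_0+\dots+\beta_K\le T_0=1+\theta=1/\theta$ for every $K$.
\end{proof}

\begin{proof}[Proof of the theorem]
We have $\ln t\le t-1$ for $t>0$, with equality only at $t=1$. The choice
$t=\alpha_k/\theta$ gives
\[
\ln(1/\alpha_k)\ge 1+\ell-\alpha_k/\theta\qquad(k\ge0),
\]
and this is strict for $k=0$, since $x\neq\theta$. Multiply by $\beta_{k-1}$ and
sum over $k$. As $S$ is finite, we obtain
\[
\Phi(x)>(1+\ell)(1+S)-S/\theta=1+\ell-(\theta-\ell)S .
\]
Now $\ell=\ln(1+\theta)\le\theta$, so Proposition~\ref{sum} and \eqref{value}
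yield
\[
\Phi(x)>1+\ell-(\theta-\ell)/\theta=\ell\,(1+1/\theta)=\Phi(\theta).\qedhere
\]
\end{proof}

\medskip

The same argument applies to the more general series considered at the end of
\cite{BM}, namely
\[
\Psi_u(x)=\sum_{k\ge0}\beta_{k-1}\,u(1/\alpha_k),
\qquad\text{where } u:[1,\infty)\to[0,\infty).
\]
Proposition~7 of \cite{BM} shows that $\theta$ is the unique minimizer of
$\Psi_u$ under five hypotheses on $u$. We keep two of them. The other three turn
out to be unnecessary: they are $u(1)=0$, $u(t)\to\infty$ as $t\to\infty$, and
the convexity of $x\mapsto u\big(x/(1-x)\big)$ on $[1/2,1)$. Below, a prime
denotes the right derivative.

\begin{prop}\label{general}
Let $u:[1,\infty)\to[0,\infty)$. Suppose that $v(t)=tu(t)$ is strictly convex and
that $u'(1/\theta)\ge u(1/\theta)$. Then $\Psi_u(x)>\Psi_u(\theta)$ for every
$x\in X$ other than $\theta$.
\end{prop}

\begin{proof}
Put $b=u(1/\theta)$ and $c=u'(1/\theta)$, so that $c\ge b$. As in \eqref{value},
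$\Psi_u(\theta)=b\,(1+1/\theta)$. Since $v(1/\theta)=b/\theta$ and
$v'(1/\theta)=b+c/\theta$, strict convexity gives
\[
v(t)\ge (b+c/\theta)\,t-c/\theta^2\qquad(t\ge1),
\]
with equality only at $t=1/\theta$. Take $t=1/\alpha_k$, multiply by $\beta_k$
and sum over $k$; the inequality is again strict for $k=0$. Using
$1/\theta^2-1/\theta=1$ and then Proposition~\ref{sum}, we find
\begin{align*}
\Psi_u(x)&>(b+c/\theta)(1+S)-cS/\theta^2=b+c/\theta-(c-b)S\\
&\ge b+c/\theta-(c-b)/\theta=\Psi_u(\theta).\qedhere
\end{align*}
\end{proof}

Proposition~\ref{general} covers the examples $u(t)=\ln^a t$ and $u(t)=(t-1)^a$,
$a\ge1$, of \cite{BM}. It also covers $u(t)=t^a$ for $a\ge1/\theta$, where
$u(1)\neq0$; for $a>1/\theta$ this case appears in \cite{BCM2}, in the remark
after Proposition~1.3. The condition on $u'(1/\theta)$ cannot simply be omitted.
Indeed, for $u(t)=t^a$ with $0<a<1$ the function $v$ is strictly convex, while
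$\Psi_u(1-\theta)<\Psi_u(\theta)$, as computed in \cite{BM}.

{\footnotesize
\begin{thebibliography}{9}

\bibitem{BCM1}
A.~Bakhtawar, C.~Carminati and S.~Marmi,
\emph{Global and local minima of $\alpha$-Brjuno functions},
Monatsh. Math. \textbf{207} (2025), 197--230.

\bibitem{BCM2}
A.~Bakhtawar, C.~Carminati and S.~Marmi,
\emph{On the minimum of $\sigma$-Brjuno functions},
arXiv:2603.08378 (2026).

\bibitem{BM}
M.~Balazard and B.~Martin,
\emph{Sur le minimum de la fonction de Brjuno},
arXiv:2002.04471 (2020).

\bibitem{Elsner}
C.~Elsner,
\emph{Series of error terms for rational approximations of irrational numbers},
J. Integer Seq. \textbf{14} (2011), Article 11.1.4.

\bibitem{ES}
C.~Elsner and M.~Stein,
\emph{On the value distribution of error sums for approximations with rational
numbers}, Integers \textbf{12} (2012), \#A66.

\bibitem{MMY}
S.~Marmi, P.~Moussa and J.-C.~Yoccoz,
\emph{The Brjuno functions and their regularity properties},
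Comm. Math. Phys. \textbf{186} (1997), 265--293.

\bibitem{Yoccoz}
J.-C.~Yoccoz,
\emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques},
Ast\'erisque \textbf{231} (1995), 3--88.

\end{thebibliography}
}

\end{document}
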